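\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\oh}{\overline h}
\newcommand{\of}{\overline f}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\cA}{\mathcal A}
\newcommand{\hcA}{\widehat{\mathcal A}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\ILW}{\mathrm{ILW}}
\newcommand{\Lax}{\mathrm{Lax}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Commutator Proof of the Lax Description\\ of the ILW Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Buryak and Rossi that expresses
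the flows and the Hamiltonians of the intermediate long wave (ILW) hierarchy
through one difference-differential operator. The Hamiltonian structure is the
trace of an identity with two commutators. The commutativity of the flows and
the identification with the ILW hierarchy are then read off from it.
\end{abstract}

\section{Introduction}

The intermediate long wave (ILW) equation \cite{Jos77} is a model for internal
waves in a stratified fluid, with infinitely many conservation laws
\cite{SAK79}. As a formal evolutionary equation it reads
\begin{gather}\label{eq:ILW}
u_t=uu_x+\sum_{g\ge1}\mu^{g-1}\eps^{2g}\frac{|B_{2g}|}{(2g)!}u_{2g+1},
\end{gather}
with $u_k=\p_x^ku$ and Bernoulli numbers $B_{2g}$. Buryak and Rossi \cite{BR18}
described its whole hierarchy in terms of the operator
$\cL={\rm e}^{\ii\eps\p_x}+u-\tau\ii\eps\p_x$ and the shift operator $L$ defined
by $L-\tau\log L=\cL$. Their result is Theorem~\ref{main} below.

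The proof in \cite{BR18} first establishes Lax equations for $L$ and $\log L$ by
a recursive uniqueness argument, and deduces commutativity from a zero curvature
computation. The Hamiltonian structure is obtained indirectly, by reduction to
the dispersionless limit and a computation with symbols. Direct arguments are
known for two closely related hierarchies. For the equivariant Toda lattice,
Getzler \cite[Sections~3, 4 and~6]{Get02} constructs the complex powers $L^s$
and expands the variation of $\log L$ as an infinite series of commutators. For
a reduction of the 2D Toda hierarchy that contains the ILW flows, Liu, Wang and
Zhang \cite[Section~2]{LWZ22} use a formula of Carlet, Dubrovin and Zhang
\cite[Section~3]{CDZ04}, which comes from varying the exponential series of
$\log L$. In both works commutativity is derived separately, from the Lax
equations for $L$. See also \cite{Tak22} for the ILW hierarchy as a reduction of
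the lattice KP hierarchy.

In the proof below $\log L$ is never varied. We linearize the relation
$[\cL,L]=0$ and multiply it by an Orlov--Schulman operator \cite{OS86}. This
gives identity~\eqref{eq:key}, whose trace is the formula~\eqref{eq:gradient}
for the variational derivatives of the Hamiltonians. Commutativity then takes
one line, and the same formula at $\eps=0$ gives the transformation to the ILW
hierarchy. The Lax equations for $L$ and $\log L$, the zero curvature
computation, the dispersionless symbol calculus and the complex powers are not
needed. We also prove the two preliminary lemmas behind the definitions, so the
argument relies only on two textbook facts of the variational calculus.

Formula~\eqref{eq:gradient} has direct counterparts in \cite{Get02,LWZ22}, and
the Orlov--Schulman operator is classical. What we have not seen elsewhere is the
use of the latter to prove the former. The involution argument is of the kind
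familiar from the Gelfand--Dickey hierarchies \cite{Dic03}. The elementary
formulas \eqref{eq:flow} and \eqref{eq:r2}, and the recursion that ends the
proof together with its solution, appear in~\cite{BR18}.

\section{ILW hierarchy}

Let $K\supset\mathbb C$ be a field containing the parameters. Put
$\cA:=K[[u]][u_1,u_2,\dots]$ and $\hcA:=\cA[[\eps]]$, with $u_0=u$,
$\p_xu_k=u_{k+1}$, $\deg u_k=k$ and $\deg\eps=-1$. A local functional
$\of=\int f\dx$ is the class of $f\in\hcA$ modulo constants and $\p_x\hcA$. We set
\begin{gather*}
\frac{\delta\of}{\delta u}:=\sum_{k\ge0}(-\p_x)^k\frac{\p f}{\p u_k},\qquad
\{\of,\oh\}:=\int\frac{\delta\of}{\delta u}\,\p_x\frac{\delta\oh}{\delta u}\dx,
\end{gather*}
and call $u_t=\p_x\frac{\delta\of}{\delta u}$ the flow of $\of$. The two textbook
facts are that a local functional is determined by its variational derivative,
and that $\{\of,\oh\}=0$ implies that the flows of $\of$ and $\oh$ commute
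(see \cite[Chapters~4 and~7]{Olv93}).

Take $K=\mathbb C(\mu)$. The first two Hamiltonians of the ILW hierarchy are
\begin{gather*}
\oh_0^\ILW=\int\frac{u^2}{2}\dx,\qquad
\oh_1^\ILW=\int\Bigg(\frac{u^3}{6}
+\sum_{g\ge1}\mu^{g-1}\eps^{2g}\frac{|B_{2g}|}{2(2g)!}uu_{2g}\Bigg)\dx,
\end{gather*}
and \eqref{eq:ILW} is the flow of the second one. For $d\ge2$, the Hamiltonian
$\oh_d^\ILW$ is by definition \cite{Bur15,BR18} the local functional of
degree~$0$ such that
\begin{gather}\label{eq:def}
\oh_d^\ILW\big|_{\eps=0}=\int\frac{u^{d+2}}{(d+2)!}\dx,\qquad
\big\{\oh_d^\ILW,\oh_1^\ILW\big\}=0.
\end{gather}
These equalities also hold for $d=0,1$. The uniqueness implicit in the definition
is the following known lemma, valid over any $K$
(\cite{LZ06}, \cite[Lemma~2.4]{Bur15}). The leading term argument in its proof
comes from these papers.

\begin{lemma}\label{lem:unique}
Let $\of$ and $\oh$ be local functionals of degree $0$ with $\of|_{\eps=0}=0$ and
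$\oh|_{\eps=0}=\int\frac{u^3}{6}\dx$. If $\{\of,\oh\}=0$, then $\of=0$.
\end{lemma}

\begin{proof}
Otherwise $\p_x\frac{\delta\of}{\delta u}=\eps^kQ+O(\eps^{k+1})$, where $Q\in\cA$
is non-zero and has degree $k+1\ge2$. The flows $u_t=Q$ and $u_t=uu_1$ commute,
that is,
\begin{gather*}
\sum_{n\ge1}\big(\p_x^n(uu_1)-uu_{n+1}\big)\frac{\p Q}{\p u_n}=u_1Q.
\end{gather*}
The bracket equals $u_1^2$ for $n=1$. For $n\ge2$ it equals $(n+1)u_1u_n$ plus a
polynomial in $u_2,\dots,u_{n-1}$. Order the monomials in $u_1,u_2,\dots$
lexicographically, higher derivatives first, and let $q(u)\prod u_n^{\alpha_n}$
be the leading term of $Q$. Comparing the coefficients of
$u_1\prod u_n^{\alpha_n}$ gives $\alpha_1+\sum_{n\ge2}(n+1)\alpha_n=1$. This is
impossible, because the left-hand side is at least $\deg Q\ge2$.
\end{proof}

\section{Lax description of the ILW hierarchy}

Section~\ref{sec:shift} fixes the notation for shift operators, and
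Section~\ref{sec:lax} contains the theorem and its proof. From now on
$K=\mathbb C(\sqrt{-\tau})$, where $\tau$ is an indeterminate.

\subsection{Shift operators}\label{sec:shift}

Put $D:=\ii\eps\p_x$ and $\Lambda:={\rm e}^D$. For a commutative differential
$K$-algebra $R$, the series $A=\sum_{n\le m}a_n\Lambda^n$ with $a_n\in R((\eps))$
form an associative algebra, in which $\Lambda^n\circ a=(\Lambda^na)\Lambda^n$. We
adjoin $D$ to it by the rule $[D,A]=\sum(Da_n)\Lambda^n$. We write
$A_+:=\sum_{n\ge0}a_n\Lambda^n$, $A_-:=A-A_+$ and $\res A:=a_0$. Residues of
commutators are total derivatives, since
\begin{gather}\label{eq:res}
\res\big[a\Lambda^n,b\Lambda^{-n}\big]=(\Lambda^n-1)\big(b\,\Lambda^{-n}a\big),
\qquad \res[D,A]=D\res A.
\end{gather}

To define logarithms we need antiderivatives. Let $\cB$ be the ring $\cA[[x]]$
with the derivation ${\rm d}/{\rm d}x$, which treats the coefficients as
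constants. We identify $\cA$ with a differential subalgebra of $\cB$ by the
Taylor map $f\mapsto\sum_k(\p_x^kf)x^k/k!$, and write $\p_x$ for the derivation
of $\cB$ as well. It is surjective, and $\p_xx=1$. The power series
$\frac{\Lambda-1}{D}=1+\frac D2+\cdots$ is invertible, so on $\cB((\eps))$ the
operator $\Lambda-1$ is surjective and has the same kernel as $D$.

It follows that every $L=\Lambda+\sum_{n\ge0}a_n\Lambda^{-n}$ can be written as
$L=P\circ\Lambda\circ P^{-1}$ with a dressing operator
$P=1+\sum_{n\ge1}p_n\Lambda^{-n}$, $p_n\in\cB((\eps))$, and that
\begin{gather*}
\log L:=P\circ D\circ P^{-1}
\end{gather*}
does not depend on the choice of $P$.

\subsection{Lax description}\label{sec:lax}

Let $\cL:=\Lambda+u-\tau D$. The next lemma constructs the operator $L$ of
\cite{BR18}. We obtain it from a Riccati equation, a standard device for
producing conserved densities (cf.~\cite{SAK79}).

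\begin{lemma}\label{lem:L}
Exactly one operator $L=\Lambda+\sum_{n\ge0}a_n\Lambda^{-n}$ satisfies
$L-\tau\log L=\cL$. Its coefficients $a_n$ are elements of $\hcA$ of degree~$0$,
polynomial in $\tau$ and without constant term. Moreover, $a_0=u$ and
$a_1=\tau\frac{D}{\Lambda-1}u$.
\end{lemma}

\begin{proof}
We have to solve $\cL\circ P=P\circ(\Lambda-\tau D)$ and $L\circ P=P\circ\Lambda$.
In terms of $\psi:=1+\sum_{n\ge1}p_nz^n$, these equations are
\begin{gather*}
(u-\tau D)\psi=z^{-1}(1-\Lambda)\psi=\sum_{n\ge0}a_nz^n\Lambda^{-n}\psi.
\end{gather*}
The first can be solved for $p_1,p_2,\dots$ in turn, and the second then defines
the $a_n$. Given any solution, put $w:=D\log\psi=O(z)$ and divide by $\psi$ to get
\begin{gather*}
w=\frac{D}{\Lambda-1}\log\big(1-z(u-\tau w)\big),\qquad
\sum_{n\ge0}a_nz^n\exp\Big(\frac{\Lambda^{-n}-1}{D}w\Big)=u-\tau w.
\end{gather*}
Order by order in $z$, these equations determine $w=-z\frac{D}{\Lambda-1}u+O(z^2)$
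and then the $a_n$. They do so starting from $u$ and using only
$\mathbb Q[\tau]$-linear combinations, products and power series in $D$. All the
assertions follow.
\end{proof}

Write $L^n_\pm:=(L^n)_\pm$. Since $[\cL,L]=0$, we have
$[L^n_+,\cL]=-[L^n_-,\cL]$. The left-hand side has no negative powers of
$\Lambda$ and the right-hand side has no positive ones, so both are equal to
their residue:
\begin{gather}\label{eq:flow}
\big[L^n_+,\cL\big]=\tau D\res L^n,\qquad n\ge1.
\end{gather}
Hence the Lax equations
\begin{gather}\label{eq:lax}
\frac{\p u}{\p T_d}=\frac{\p\cL}{\p T_d}
=\frac{1}{\tau\ii\eps(d+1)!}\big[L^{d+1}_+,\cL\big],\qquad d\ge0,
\end{gather}
are evolutionary equations for $u$.

\begin{theorem}[Buryak and Rossi \cite{BR18}]\label{main}\quad
\begin{enumerate}\itemsep=0pt
\item Any two of the flows \eqref{eq:lax} commute.
\item The $d$-th flow is Hamiltonian for the Poisson operator $\p_x$, with the
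Hamiltonian
\begin{gather*}
\oh_d^\Lax=\int\left(\frac{\res L^{d+2}}{(d+2)!}
-\frac{\tau}{d+1}\frac{\res L^{d+1}}{(d+1)!}\right)\dx,\qquad d\ge0.
\end{gather*}
\item For $d\ge1$ define $P_{d,j}\in\mathbb Q$ by\footnote{In \cite{BR18} the
index of the product is called $i$, and in the denominator it is typeset like the
imaginary unit. The proof given there shows that the index is meant.}
\begin{gather*}
P_d(y):=y\prod_{k=1}^{d-1}\Big(y+\frac{\tau}{k}\Big)
=\sum_{j=1}^dP_{d,j}y^j\tau^{d-j}.
\end{gather*}
Then
\begin{gather}\label{eq:triangular}
\oh_d^\Lax=\sum_{j=0}^dP_{d+1,j+1}\tau^{d-j}\,
\oh_j^\ILW\Big|_{\substack{\mu=-\tau^{-1}\\ \eps\mapsto\eps\sqrt{-\tau}}},
\qquad d\ge0.
\end{gather}
\end{enumerate}
\end{theorem}

\begin{proof}
Put $r_n:=\res L^n/n!$. We start with part~2, on which the other two parts rest.

\medskip\noindent
2. By \eqref{eq:flow} we have $\frac{\p u}{\p T_d}=\p_xr_{d+1}$, so it is enough
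to show that
\begin{gather}\label{eq:gradient}
\frac{\delta}{\delta u}\int\Big(r_{n+1}-\frac{\tau}{n}r_n\Big)\dx=r_n,
\qquad n\ge1.
\end{gather}
Adjoin to $\cB$ new variables $v=v_0,v_1,\dots$ with $\p_xv_k=v_{k+1}$, and work
with shift operators over $R=\cB[v_0,v_1,\dots]$. If $A$ has coefficients in
$\hcA$, let $A'$ be its variation in the direction $v$, obtained by applying
$\sum_kv_k\frac{\p}{\p u_k}$ to each coefficient. This derivation commutes with
$\p_x$, so the variation of $[\cL,L]=0$ is
\begin{gather*}
[\cL,L']=[L,v].
\end{gather*}
Consider the Orlov--Schulman operator
$M:=P\circ\frac{x}{\ii\eps}\Lambda^{n-1}\circ P^{-1}$. Conjugation by $P$ takes
$\Lambda$ to $L$ and $\Lambda-\tau D$ to $\cL$. Since
$\big[\Lambda,\frac{x}{\ii\eps}\big]=\Lambda$ and
$\big[D,\frac{x}{\ii\eps}\big]=1$, we get
\begin{gather*}
[L,M]=L^n,\qquad[\cL,M]=L^n-\tau L^{n-1}.
\end{gather*}
By the Leibniz rule, the last two displays give
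\begin{gather}\label{eq:key}
L^n\circ v-\big(L^n-\tau L^{n-1}\big)\circ L'=[L,M\circ v]-[\cL,M\circ L'].
\end{gather}

It remains to take a trace. The usual one, $\int\res(\cdot)\dx$, is not defined
here, because the coefficients of $M$ do not lie in $\hcA$. We use instead
\begin{gather*}
\Tr A:=\sum_{k\ge0}(-\p_x)^k\frac{\p\res A}{\p v_k}.
\end{gather*}
The operator $\sum_k(-\p_x)^k\frac{\p}{\p v_k}$ annihilates $\p_xR((\eps))$: the
sum telescopes, as $\big[\frac{\p}{\p v_k},\p_x\big]$ equals
$\frac{\p}{\p v_{k-1}}$ for $k\ge1$ and vanishes for $k=0$. So
$\Tr[A,B]=\Tr[\cL,B]=0$ for all shift operators $A$, $B$, by~\eqref{eq:res}.
Directly from the definition and from this cyclicity,
\begin{gather*}
\Tr(L^n\circ v)=\res L^n,\qquad
m\Tr\big(L^{m-1}\circ L'\big)=\Tr\,(L^m)'=\frac{\delta}{\delta u}\int\res L^m\dx,
\quad m\ge1.
\end{gather*}
Therefore the trace of \eqref{eq:key}, divided by $n!$, is \eqref{eq:gradient}.

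\medskip\noindent
1. By \eqref{eq:flow}, the relation $[\cL,L]=0$ and \eqref{eq:res},
\begin{gather*}
\int\res L^m\cdot\tau D\res L^n\dx
=\int\res\big(L^m\circ\big[L^n_+,\cL\big]\big)\dx
=\int\res\big[L^m\circ L^n_+,\cL\big]\dx=0,
\end{gather*}
where now all the coefficients lie in $\hcA$. In view of \eqref{eq:gradient}, this
says that $\big\{\oh^\Lax_{m-1},\oh^\Lax_{n-1}\big\}=0$ for all $m,n\ge1$. Hence
the flows commute.

\medskip\noindent
3. Let $\oh$ be the result of the substitution $\mu=-\tau^{-1}$,
$\eps\mapsto\eps\sqrt{-\tau}$ in $\oh_1^\ILW$. This substitution preserves the
bracket and turns $\mu^{g-1}\eps^{2g}$ into $-\tau\eps^{2g}$. We have $r_1=u$ and
$\res L^2=a_0^2+(\Lambda+1)a_1$, so
\begin{gather}\label{eq:r2}
r_2=\frac{u^2}{2}+\tau\frac D2\,\frac{\Lambda+1}{\Lambda-1}u
=\frac{u^2}{2}+\tau u-\tau\sum_{g\ge1}\frac{|B_{2g}|}{(2g)!}\eps^{2g}u_{2g}
=\frac{\delta\oh}{\delta u}+\tau r_1.
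\end{gather}
By \eqref{eq:gradient}, $\oh=\oh_1^\Lax-\tau\oh_0^\Lax$. Thus both sides of
\eqref{eq:triangular} have zero bracket with $\oh$, the left one by the proof of
part~1 and the right one by \eqref{eq:def}. Both have degree~$0$, so by
Lemma~\ref{lem:unique} we only have to compare them at $\eps=0$.

By Lemma~\ref{lem:L}, $\rho_n:=r_n|_{\eps=0}$ depends only on $u$ and vanishes at
$u=0$. Let $I$ denote integration in $u$ from~$0$. At $\eps=0$,
formula~\eqref{eq:gradient} says that $\rho_{n+1}-\frac{\tau}{n}\rho_n=I\rho_n$.
As $\rho_1=u$, the density of $\oh_d^\Lax\big|_{\eps=0}$ is
\begin{gather*}
I\rho_{d+1}=I\prod_{k=1}^d\Big(I+\frac{\tau}{k}\Big)u=P_{d+1}(I)\,u
=\sum_{j=0}^dP_{d+1,j+1}\tau^{d-j}\frac{u^{j+2}}{(j+2)!}.
\end{gather*}
By \eqref{eq:def}, this is also the density of the right-hand side of
\eqref{eq:triangular} at $\eps=0$.
\end{proof}

\end{document}
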